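\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}[section]
\newtheorem{problem}{Problem}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}

\title{Inducibility of carousel tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For all $n\ge k\ge 5$, we determine the maximum number of copies of the carousel $C_k$ in an $n$-vertex tournament, and we show that only the carousel $C_n$ attains it. This proves a conjecture of Burke, Lidick\'y, Pfender and Phillips, who solved the case $k=4$, and a conjecture of Coregliano. The upper bound comes from an identity for the optimal strategies of the zero-sum games played on subtournaments. We also find the second-order term in the inducibility problem for the cyclic triangle with an added source.
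\end{abstract}

\section{Introduction}

For tournaments $H$ and $T$, write $I(H,T)$ for the number of vertex sets of $T$ that induce a copy of $H$, and put
\[
I(H,n)=\max_{|T|=n}I(H,T),\qquad i(H,n)=\frac{I(H,n)}{\binom{n}{|H|}},\qquad i(H)=\lim_{n\to\infty}i(H,n).
\]
The number $i(H)$ is the \emph{inducibility} of $H$, a notion introduced for graphs by Pippenger and Golumbic~\cite{PG}. Most of the known values concern small $H$, and many were found by computer with Razborov's flag algebras~\cite{Raz}.

The maximum number of cyclic triangles goes back to Kendall and Babington Smith~\cite{KB}. Burke, Lidick\'y, Pfender and Phillips~\cite{BLPP} completed the list of inducibilities for tournaments on four vertices, following work in~\cite{LM,BGK}. Their paper has two main theorems. One gives the exact value of $I(C_4,n)$ and all extremal tournaments, where $C_k$ denotes the carousel on $k$ vertices. The other gives the inducibility of $C_3^+$, the cyclic triangle with an added source, and the shape of the large extremal tournaments.

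They conjectured that the first theorem extends to all carousels: for $n\ge k\ge5$, the unique $n$-vertex tournament with the most copies of $C_k$ is $C_n$~\cite[Conjecture 3]{BLPP}. Coregliano~\cite[Conjecture 5.4]{Cor} had earlier conjectured the asymptotic value $i(C_k)=2^{1-k}$ for odd $k$. Coregliano, Parente and Sato~\cite{CPS} proved this value for $k=5$, and flag algebra computations reported in~\cite{BLPP} give the asymptotic answer for $k\le 8$. The best general result is due to Sikora and Kuc~\cite{SK}. Using an identity for vertex sets whose in-degrees all have the same parity, they bounded $i(C_k)$ by $O(\sqrt k)$ times the conjectured value.

In this paper we prove both conjectures, for every $k$ and $n$ and without a computer. We also sharpen the theorem of~\cite{BLPP} on $C_3^+$.

\section{Results}

For odd $n$, the \emph{carousel} $C_n$ has vertices $v_i$, $i\in\mathbb Z_n$, and arcs $v_i\to v_{i+j}$ for $1\le j\le\frac{n-1}2$. For even $n$, it is $C_{n+1}$ with one vertex deleted. For odd $k$, let
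\[
F_k(n)=\binom{\lfloor (n+k)/2\rfloor}{k}+\binom{\lfloor (n+k-1)/2\rfloor}{k}.
\]
Expanding the binomial coefficients gives
\begin{equation}\label{prod}
F_k(n)=\frac{n}{2^{k-1}k!}\cdot
\begin{cases}
(n^2-1^2)(n^2-3^2)\cdots(n^2-(k-2)^2)&\text{if $n$ is odd,}\\
(n^2-2^2)(n^2-4^2)\cdots(n^2-(k-1)^2)&\text{if $n$ is even.}
\end{cases}
\end{equation}

Our upper bound for carousels is a special case of a statement about symmetric zero-sum games, so we give that statement first. Let $M$ be a real skew-symmetric matrix indexed by a finite set $V$, and write $M(p,q)=p^{\mathsf T}Mq$. A vertex or a set used as an argument of $M$ stands for its indicator vector. We abbreviate $A\cup\{z\}$ and $A\setminus\{a\}$ to $A+z$ and $A-a$.

Call $M$ \emph{nondegenerate} if all its principal submatrices of even order are nonsingular. For such $M$, a nonempty set $A\subseteq V$ is \emph{positive} if some vector $p\ge0$ with support exactly $A$ satisfies $M(p,a)=0$ for all $a\in A$. In this case $M[A]$ is singular, so $|A|$ is odd and $p$ is unique up to scaling. Also $M(p,z)\ne0$ for $z\notin A$, since $M[A+z]$ is nonsingular. We may therefore define
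\[
s_A(z)=\operatorname{sgn}M(p,z)\in\{1,-1\}\qquad\text{and}\qquad \beta(A)=\sum_{z\in V\setminus A}s_A(z).
\]

The matrix $S$ of a tournament has $S(x,y)=1=-S(y,x)$ for each arc $x\to y$, and zeros on the diagonal. It is nondegenerate, because modulo $2$ a principal submatrix of even order is $J-I$, which is its own inverse. Every set $A$ that induces a regular tournament is positive, with $p=\one_A$. The term ``positive'' is taken from Fisher and Ryan~\cite{FR2}.

\begin{theorem}\label{game}
Let $k$ be odd, and let $M$ be a nondegenerate skew-symmetric matrix of order $n$. Then there are at most $F_k(n)$ positive sets of size $k$. If there are exactly $F_k(n)$, then $|\beta(A)|\le1$ for every positive set $A$ of size $k-2$.

In particular, an $n$-vertex tournament has at most $F_k(n)$ regular subtournaments on $k$ vertices. This is sharp, as $I(C_k,C_n)=F_k(n)$.
\end{theorem}

For regular subtournaments, the previous bound was $(en/2k)^k$, from~\cite{SK}. Our main result adds a complete analysis of equality for carousels.

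\begin{theorem}\label{main}
For all $n\ge k\ge5$, the carousel $C_n$ is the unique $n$-vertex tournament $T$ maximizing $I(C_k,T)$, up to isomorphism. We have
\[
I(C_k,n)=\begin{cases}F_k(n)&\text{if $k$ is odd,}\\[2pt] \frac{n-k+1}{2}\,F_{k-1}(n)&\text{if $k$ is even.}\end{cases}
\]
Hence $i(C_k)=2^{1-k}$ for odd $k$, and $i(C_k)=k\,2^{1-k}$ for even $k$.
\end{theorem}

We now turn to $C_3^+$. Let $\alpha=\frac15(2\sqrt[3]9-2-\sqrt[3]3)\approx0.14358$. The following is proved in~\cite[Theorem 4 and Section 2]{BLPP}. The inducibility is
\begin{equation}\label{gamma}
\gamma:=i(C_3^+)=\max_{0\le a<1}\frac{a(1-a)^3+\frac18(1-a)^4}{1-a^4}\approx0.15750,
\end{equation}
and the maximum is attained at $\alpha$. If $(T_n)$ is a sequence of $n$-vertex tournaments extremal for $C_3^+$, then for large $n$ the vertices of $T_n$ split into sets $H_n$ and $L_n$ with these properties: $|H_n|/n\to\alpha$, all arcs between the two sets go from $H_n$ to $L_n$, the tournament $T_n[H_n]$ is again extremal, and $(T_n[L_n])$ is quasi-random.

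We obtain the next term of the extremal function and finer information on the two parts. A tournament on $m$ vertices is \emph{doubly regular} if its matrix satisfies $SS^{\mathsf T}=mI-J$.

\begin{theorem}\label{source}
We have
\[
i(C_3^+,n)=\Bigl(1+\frac{9}{2n}+o\Bigl(\frac1n\Bigr)\Bigr)\,i(C_3^+).
\]
With $T_n,H_n,L_n$ as above, $|H_n|=\alpha n+o(\sqrt n)$ and
\[
\sum_{x,y\in L_n,\ x\ne y}\Bigl(d(x,y)-\tfrac14|L_n|\Bigr)^2=o(n^3),
\]
where $d(x,y)$ counts the common out-neighbors of $x$ and $y$ in $L_n$. For large $n$, the tournament $T_n[L_n]$ is doubly regular whenever a doubly regular tournament of its order exists.
\end{theorem}

For a uniformly random tournament on $L_n$, the expectation of the sum above has order $n^3$. So the extremal tournaments are more evenly distributed on $L_n$ than a random one.

\section{Proof of Theorem~\ref{game}}

We begin with a convenient description of carousels. A \emph{signed order} of a vertex set $Z$ in a tournament is a linear order $\prec$ on $Z$, together with signs $\sigma:Z\to\{1,-1\}$, such that
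\[
S(x,y)=\sigma(x)\sigma(y)\quad\text{whenever }x\prec y.
\]
This is the familiar representation of a locally transitive tournament as a switching of a transitive one; see~\cite{BC} and~\cite[Section 6]{SK}. Moving the last vertex to the front and changing its sign gives another signed order. We call this a \emph{rotation}.

The carousel $C_n$ has a \emph{standard labeling} $c_1,\dots,c_n$, in which
\[
S(c_i,c_j)=(-1)^{j-i}\quad\text{for }i<j.
\]
Indeed, for odd $n$ this rule says that $c_i\to c_j$ exactly when $j-i$ is one of $2,4,\dots,n-1$ modulo $n$, so we may take $v_i=c_{2i}$. For even $n$ we delete $c_{n+1}$. Thus $C_n$ has a signed order with $\sigma(c_i)=(-1)^i$. We record two consequences.
\begin{itemize}
\item For odd $n\ge3$, indices may be read modulo $n$, and every cyclic shift of a standard labeling is standard. We have $c_{i+1}\to c_i$, these two vertices have opposite arcs to every other vertex, and deleting both leaves $C_{n-2}$.
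\item For even $n$, one rotation shows that $C_n$ is $C_{n-1}$ with one vertex duplicated.
\end{itemize}

Suppose that $A$ induces a carousel of odd order at least $3$. A vertex $z\notin A$ is a \emph{clone} of $a\in A$ if $S(b,z)=S(b,a)$ for all $b\in A-a$. In this case $A+z$ induces $C_{|A|+1}$, and $S(A,z)=S(a,z)=\pm1$ because $A$ is regular.

\begin{claim}\label{signed}
Let $Z$ have a signed order. A set $A\subseteq Z$ is positive if and only if $|A|$ is odd and the signs alternate along $A$. Such a set induces $C_{|A|}$. If $|A|\ge3$, then every vertex of $Z\setminus A$ is a clone of a vertex of $A$.
\end{claim}

\begin{proof}
If $p$ is supported on $A$ and $x\prec y$ are consecutive in $A$, then
\[
\sigma(y)S(p,y)-\sigma(x)S(p,x)=\sigma(x)p_x+\sigma(y)p_y .
\]
So the signs alternate along a positive set. Conversely, an alternating set of odd size induces a carousel, which is regular. Given $z\in Z\setminus A$, rotate until $z$ lies between two consecutive vertices of $A$. The set $A$ is still alternating, so one of these two vertices has the sign of $z$, and $z$ is a clone of it.
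\end{proof}

\begin{claim}\label{count}
For odd $k$, the carousel $C_n$ has exactly $F_k(n)$ positive sets of size $k$. Each of them induces $C_k$ and satisfies $|\beta(A)|\le1$.
\end{claim}

\begin{proof}
By Claim~\ref{signed}, we must count sequences $1\le i_1<\dots<i_k\le n$ of alternating parity. If $i_1$ is odd, the numbers $(i_j+j)/2$ form an arbitrary $k$-subset of $\{1,\dots,\lfloor(n+k)/2\rfloor\}$. If $i_1$ is even, subtract $1$ from each $i_j$ and replace $n$ by $n-1$. The total is $F_k(n)$.

For a positive set $A$, Claim~\ref{signed} gives $S(A,z)=\pm1$ for all $z\notin A$. Hence $\beta(A)=\sum_{a\in A}S(a,V)$. For odd $n$ every summand is $0$. For even $n$ we have $S(c_i,V)=(-1)^i$, so the summands alternate and $\beta(A)=\pm1$.
\end{proof}

Now let $M$ be any nondegenerate skew-symmetric matrix of order $n$. For tournaments, the next claim is the uniqueness of the optimal strategy in the tournament game, due to Fisher and Ryan~\cite{FR1} and to Laffond, Laslier and Le Breton~\cite{LLL}. We include the short proof, since we need other matrices as well.

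\begin{claim}\label{unique}
Every nonempty $X\subseteq V$ contains exactly one positive set $A$ with $s_A(z)=1$ for all $z\in X\setminus A$.
\end{claim}

\begin{proof}
The zero-sum game with matrix $M[X]$ has value $0$ by skew-symmetry. By the minimax theorem, some probability vector $p$ on $X$ has $M(p,z)\ge0$ for all $z\in X$. Since $M(p,p)=0$, equality holds on the support $A$ of $p$. So $A$ is positive, and $s_A(z)=1$ on $X\setminus A$.

Suppose that $A'$, with vector $p'$, also has the stated property. The numbers $M(p,p')$ and $M(p',p)$ are nonnegative and add up to $0$, so both vanish. The first vanishing gives $A'\subseteq A$, and the second gives $A\subseteq A'$.
\end{proof}

\begin{claim}\label{identity}
For every real $\theta$,
\[
\sum_{A\text{ positive}}(2\sinh\theta)^{|A|}\cosh(\beta(A)\theta)=2\sinh(n\theta).
\]
\end{claim}

\begin{proof}
Let $W(A)=\{z\notin A:s_A(z)=1\}$, so that $\beta(A)=2|W(A)|+|A|-n$. By Claim~\ref{unique}, the intervals $\{X:A\subseteq X\subseteq A\cup W(A)\}$ partition the nonempty subsets of $V$. Summing $x^{|X|}$ over all these subsets gives
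\[
\sum_{A\text{ positive}}x^{|A|}(1+x)^{|W(A)|}=(1+x)^n-1.
\]
Substitute $x=e^{2\theta}-1=2e^\theta\sinh\theta$ and divide by $e^{n\theta}$. The result is
\[
\sum_{A\text{ positive}}(2\sinh\theta)^{|A|}e^{\beta(A)\theta}=2\sinh(n\theta).
\]
Every $|A|$ is odd, so replacing $\theta$ by $-\theta$ gives the same equation with $e^{-\beta(A)\theta}$ in place of $e^{\beta(A)\theta}$. The claim is the average of the two equations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{game}]
Put $y=2\sinh\theta$. For an integer $j$, let $P_j=\cosh(j\theta)$ if $j$ is even, and $P_j=\cosh(j\theta)/\cosh\theta$ if $j$ is odd. Then $P_{-j}=P_j$, $P_0=P_1=1$, $P_2=1+y^2/2$ and $P_3=1+y^2$. Since $2\cosh2\theta=2+y^2$, we also have
\[
P_{j+2}-P_j=(P_j-P_{j-2})+y^2P_j .
\]
By induction, $P_j$ and $P_{j+2}-P_j$ are polynomials in $y$ with nonnegative coefficients for all $j\ge0$. Each $P_j$ has constant term $1$, and its coefficient of $y^2$ is positive when $|j|\ge2$.

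Every $\beta(A)$ has the parity of $n-1$. So Claim~\ref{identity} shows that the polynomial $\sum_Ay^{|A|}P_{\beta(A)}(y)$ depends only on $n$, and not on $M$. Evaluating it for $C_n$ by Claim~\ref{count}, we get
\begin{equation}\label{poly}
\sum_{A\text{ positive}}y^{|A|}P_{\beta(A)}(y)=\sum_{k\text{ odd}}F_k(n)\,y^k .
\end{equation}
Compare the coefficients of $y^k$. On the left, each positive set of size $k$ contributes $1$, and every other positive set contributes a nonnegative amount. A positive set of size $k-2$ with $|\beta(A)|\ge2$ contributes a positive amount. Together with Claim~\ref{count}, this proves the theorem.
\end{proof}

\section{Proof of Theorem~\ref{main}}

For odd $k$, Theorem~\ref{game} gives $I(C_k,n)=I(C_k,C_n)=F_k(n)$. Most of this section proves uniqueness in that case. Even $k$ is treated at the end.

Fix an odd $k\ge5$ and a tournament $T$ on $n\ge k$ vertices with $I(C_k,T)=F_k(n)$. Let $r=k-2$, and call a vertex set a \emph{frame} if it induces $C_r$. Equality holds in Theorem~\ref{game}, so
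\begin{equation}\label{bal}
|\beta(A)|\le1\quad\text{for every frame }A.
\end{equation}
Let $Z(A)$ consist of a frame $A$ and all clones of its vertices. We will show that each $Z(A)$ induces a carousel, and then, by counting, that one of these sets is all of $V(T)$.

Let $A$ be a frame with standard labeling $a_1,\dots,a_r$. The \emph{pattern} of $z\notin A$ on $A$ is the vector $(S(a,z))_{a\in A}$. No vertex $z$ is a clone of two vertices $a\ne b$, as this would give $S(a,b)=S(a,z)=S(A,z)=S(b,z)=S(b,a)$. A clone $z$ of $a$ is \emph{late} if $a\to z$, and \emph{early} otherwise.

A late clone of $a_i$ and an early clone of $a_{i+1}$ have opposite patterns, with indices read modulo $r$. The \emph{gap} $G_i$ is the set of all clones of these two kinds. Thus a vertex whose pattern is equal or opposite to that of a clone is itself a clone, and it lies in the same gap.

A \emph{slide} is an ordered pair of frames $(A,A')=(E+a,E+a')$ in which $a'$ is a late clone of $a$. Equivalently, $a$ is an early clone of $a'$ with respect to $A'$. A vertex $z\notin A\cup A'$ \emph{separates} the slide if $S(a,z)\ne S(a',z)$. It is \emph{decisive} if, in addition, $S(E,z)=0$. As $|E|$ is even, $z$ is decisive exactly when $s_A(z)\ne s_{A'}(z)$, and then $s_A(z)=S(a,z)$. A decisive vertex is \emph{forward} if $a\to z\to a'$, and \emph{backward} if $a'\to z\to a$.

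The first step applies Theorem~\ref{game} to a perturbation of $S$.

\begin{claim}\label{back}
If $z$ is a backward decisive vertex for the slide $(E+a,E+a')$, then $S(b,z)=-S(b,a)$ for all $b\in E$.
\end{claim}

\begin{proof}
For $0<t<1$, let $M$ be obtained from $S$ by setting $M(a,a')=t=-M(a',a)$. Each principal minor of even order is a polynomial in $t$ that is nonzero at $t=1$. So $M$ is nondegenerate for all but finitely many $t$.

We first check that every copy $C$ of $C_k$ in $T$ is positive for $M$. This is clear unless $a,a'\in C$. In that case choose a standard labeling of $C$ with $c_1=a'$ and $c_j=a$, and let
\[
v=\sum_{i=1}^{j-1}\one_{\{c_i,c_{i+1}\}},\qquad p=t\one_C+(1-t)v.
\]
As a function of $y\in C$, the number $S(\{c_i,c_{i+1}\},y)$ is $1$ at $c_i$, $-1$ at $c_{i+1}$, and $0$ elsewhere. Hence $S(p,y)$ is $1-t$ at $a'$, $t-1$ at $a$, and $0$ elsewhere on $C$. Since $p_a=p_{a'}=1$, passing from $S$ to $M$ cancels the two nonzero values. So $C$ is positive for $M$.

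Next we show that $Y=E\cup\{a,a',z\}$ is positive for $M$ when $t$ is small. Write $A=E+a$ and $A'=E+a'$. As $S[E]$ is nonsingular, there is a vector $w$ supported on $E+z$ with $w_z=1$ and $S(w,b)=0$ for all $b\in E$. It does not depend on $t$. We have $M(A,b)=M(A',b)=M(w,b)=0$ for all $b\in E$, and therefore
\[
M(A,A')=M(A,a')=t,\quad M(A,w)=S(A,z)=-1,\quad M(A',w)=S(A',z)=1.
\]
It follows that $q=\one_A+\one_{A'}+tw$ satisfies $M(q,A)=M(q,A')=M(q,w)=0$, and $M(q,b)=0$ for $b\in E$. Hence $M(q,y)=0$ for all $y\in Y$. For small $t$, all entries of $q$ on $Y$ are positive.

Choose a small $t$ for which $M$ is nondegenerate. The copies of $C_k$ already give $F_k(n)$ positive sets of size $k$, so by Theorem~\ref{game} the set $Y$ is one of them. In particular $T[Y]$ is regular. For $b\in E$ we get $0=S(b,Y)=S(b,a')+S(b,z)=S(b,a)+S(b,z)$.
\end{proof}

\begin{claim}\label{forw}
If $z$ is a forward decisive vertex for the slide $(A,A')=(E+a,E+a')$, then $S(b,z)=S(b,a)$ for all $b\in E$.
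\end{claim}

\begin{proof}
Let $n_f$ and $n_b$ be the numbers of forward and backward decisive vertices. Since $s_A(a')=1$ and $s_{A'}(a)=-1$, inequality~\eqref{bal} gives
\[
2\ge\beta(A)-\beta(A')=2+2n_f-2n_b.
\]
Thus $n_b\ge n_f\ge1$. Let $u$ be a backward decisive vertex, and take a standard labeling $a_1,\dots,a_r$ of $A$ with $a_r=a$. By Claim~\ref{back}, the sequence $a_1,\dots,a_r,u,a'$ is a standard labeling of a copy $C$ of $C_k$. Shift this labeling and index it by $\mathbb Z_k$, so that $(c_{-1},c_0,c_1)=(a,u,a')$.

Each $A_i=C\setminus\{c_i,c_{i+1}\}$ is a frame, and $(A_i,A_{i-1})$ is a slide that replaces $c_{i-1}$ by $c_{i+1}$. Here $A_0=A$ and $A_{-1}=A'$, so $s_{A_0}(z)=1$ and $s_{A_{-1}}(z)=-1$. Going around the cycle, we find an $i$ with $s_{A_i}(z)=-1$ and $s_{A_{i-1}}(z)=1$. Then $z$ is backward decisive for $(A_i,A_{i-1})$. This means that $c_{i+1}\to z\to c_{i-1}$, and by Claim~\ref{back} the arcs from $z$ to $C\setminus\{c_{i-1},c_i,c_{i+1}\}$ are opposite to those of $c_{i-1}$. Hence $z$ has the same arcs as $c_i$ to all of $C-c_i$.

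We have $a\to z\to a'$, whereas $a'\to c_0\to a$ and no vertex of $E$ distinguishes $a$ from $a'$. So $c_i\in\{a,a'\}$, and the claim follows.
\end{proof}

The last two claims combine as follows. If $z$ is decisive for $(A,A')=(E+a,E+a')$, then
\begin{equation}\label{star}
S(b,z)=S(a,z)\,S(b,a)\quad\text{for all }b\in E.
\end{equation}
Consequently, the pattern of $z$ on $A$ is equal or opposite to that of $a'$, and its pattern on $A'$ is equal or opposite to that of $a$. In particular, $z\in Z(A)\cap Z(A')$.

For a frame $A$, let $\Delta(A)$ be the number of late clones minus the number of early clones. Equivalently, $\Delta(A)=\sum_{z\in Z(A)\setminus A}S(A,z)$.

\begin{claim}\label{closed}
Every slide $(A,A')$ has $Z(A)=Z(A')$, and every frame $A$ has $|\Delta(A)|\le1$.
\end{claim}

\begin{proof}
Put $\eta_A(z)=0$ for $z\in Z(A)$, and $\eta_A(z)=s_A(z)$ otherwise. We first show that
\begin{equation}\label{mono}
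\eta_A(z)\ge\eta_{A'}(z)
\end{equation}
for every slide $(A,A')=(E+a,E+a')$ and every vertex $z$. If $z\in A\cup A'$ or $z$ is decisive, both sides are $0$. If $z$ does not separate the slide, the two sides are again equal.

In the remaining case, $z$ separates the slide, $|S(E,z)|\ge2$, and both $s_A(z)$ and $s_{A'}(z)$ equal the sign of $S(E,z)$. So \eqref{mono} can fail only if $S(E,z)>0$ and $z\in Z(A)$, or if $S(E,z)<0$ and $z\in Z(A')$. Reversing all arcs of $T$ preserves the number of copies of $C_k$, turns $(A,A')$ into $(A',A)$, and exchanges these two possibilities. It is enough to exclude the first.

There $S(A,z)=1$, so $z\to a$, and hence $a'\to z$. Moreover, $z$ is a late clone of some $b\ne a$. From $z\to a$ we get $b\to a$, and so $b\to a'$. Now
\[
S(A-b,a')=S(A,a')-1=0\qquad\text{and}\qquad b\to a'\to z.
\]
Thus $a'$ is forward decisive for the slide $(A,A-b+z)$. By Claim~\ref{forw}, $a'$ is a clone of $b$. It is also a clone of $a$, which is impossible. This proves~\eqref{mono}.

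Note that $\sum_z\eta_A(z)=\beta(A)-\Delta(A)$. A frame is the first entry of one slide for each late clone, and the second entry of one slide for each early clone. Summing over all slides and using \eqref{mono} and \eqref{bal}, we obtain
\begin{align*}
0\le\sum_{(A,A')}\sum_z\bigl(\eta_A(z)-\eta_{A'}(z)\bigr)
&=\sum_A\bigl(\beta(A)-\Delta(A)\bigr)\Delta(A)\\
&\le\sum_A\bigl(|\Delta(A)|-\Delta(A)^2\bigr)\le0 .
\end{align*}
So equality holds in every term. This gives $|\Delta(A)|\le1$ for every frame, and $\eta_A=\eta_{A'}$ for every slide. As $Z(A)$ is the zero set of $\eta_A$, the claim follows.
\end{proof}

\begin{claim}\label{order}
For every frame $A$, the set $Z(A)$ has a signed order.
\end{claim}

\begin{proof}
Arrange $Z(A)$ as $a_1,G_1,a_2,G_2,\dots,a_r,G_r$, leaving the order inside each gap open for now. Give the sign $(-1)^i$ to $a_i$ and to the late clones in $G_i$, and the sign $(-1)^{i+1}$ to the early clones in $G_i$. By the definition of clones, every arc with an end in $A$ is directed as a signed order requires.

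Let $x\in G_i$ and $y\in G_j$ with $1\le i<j\le r$. Then $x$ is a clone of some $a\in\{a_i,a_{i+1}\}$, and $a$ precedes $y$ and has the sign of $x$. The frames $A$ and $A'=A-a+x$ form a slide in one of the two orders. By Claim~\ref{closed}, $y\in Z(A')$, so $S(A,y)$ and $S(A',y)$ both lie in $\{1,-1\}$. If $S(x,y)\ne S(a,y)$, these two values differ, and $y$ is decisive. By~\eqref{star}, the pattern of $y$ on $A$ is then equal or opposite to that of $x$, contrary to $i\ne j$. Hence $S(x,y)=S(a,y)=\sigma(x)\sigma(y)$.

Inside a gap, declare $x\prec y$ when $S(x,y)=\sigma(x)\sigma(y)$. It remains to rule out a cycle $x\prec x'\prec z\prec x$. Two of the three vertices have the same sign, and we may assume that these are $x$ and $x'$. They are clones of the same vertex $a$, and $x\to x'$. So $(E+x,E+x')$ is a slide, where $E=A-a$. Let $\varepsilon=\sigma(x)\sigma(z)$. As $x$ and $z$ lie in the same gap,
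\[
S(b,z)=\varepsilon S(b,x)\quad\text{for all }b\in E,
\]
and in particular $S(E,z)=0$. The cycle gives $S(x',z)=\varepsilon$ and $S(x,z)=-\varepsilon$, so $z$ is decisive. Now \eqref{star} gives $S(b,z)=-\varepsilon S(b,x)$ for all $b\in E$. This is a contradiction, since $E\ne\emptyset$.
\end{proof}

\begin{claim}\label{car}
Let $A$ be a frame and $Z=Z(A)$. Then $Z(B)=Z$ for every frame $B\subseteq Z$, and $T[Z]\cong C_{|Z|}$.
\end{claim}

\begin{proof}
Claims~\ref{order} and~\ref{signed} give $Z\subseteq Z(B)$. In particular $A\subseteq Z(B)$, and the same argument gives $Z(B)\subseteq Z$.

Split a signed order of $Z$ into maximal runs of equal sign. If the number of runs is even, rotate the last run to the front, where it merges with the first. So we may assume that the number $s$ of runs is odd. We have $s\ge r$, because $A$ is alternating. The tournament $T[Z]$ arises from $C_s$ by replacing each vertex with a transitive tournament. If $|Z|\le s+1$, then $T[Z]\cong C_{|Z|}$.

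Suppose that $|Z|\ge s+2$. Mark one run of size at least $3$, or two runs of size at least $2$. Among five or more cyclically ordered runs, some two consecutive ones are unmarked. Deleting such pairs repeatedly, we reach $r$ runs $R_1,\dots,R_r$ that include the marked ones and correspond to a copy of $C_r$ in $C_s$. Let $B$ consist of the first vertices of these runs, and $B^*$ of the last vertices. Both sets are frames.

A vertex in any other run contributes equally to $\Delta(B)$ and $\Delta(B^*)$. The vertices of $R_i\setminus B$ are late clones for $B$, and those of $R_i\setminus B^*$ are early clones for $B^*$. Therefore
\[
\Delta(B)-\Delta(B^*)=2\sum_{i=1}^r(|R_i|-1)\ge4,
\]
which contradicts Claim~\ref{closed}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $k$ be odd and $T$ as above, and let $Z_1,\dots,Z_\ell$ be the distinct sets of the form $Z(A)$. By Claim~\ref{car}, each frame is contained in exactly one of them. Each copy of $C_k$ contains a frame $A$, and it lies in $Z(A)$ by Claim~\ref{signed}. Claim~\ref{car} and Theorem~\ref{game} now give
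\begin{equation}\label{two}
F_k(n)\le\sum_{j}F_k(|Z_j|)\qquad\text{and}\qquad\sum_jF_r(|Z_j|)=I(C_r,T)\le F_r(n).
\end{equation}
For $m\ge r$, let $\rho(m)=F_k(m)/F_r(m)$. By~\eqref{prod}, $4k(k-1)\rho(m)$ equals $m^2-(k-2)^2$ for odd $m$, and $m^2-(k-1)^2$ for even $m$. Thus
\[
0=\rho(r)=\rho(r+1)<\rho(r+2)<\rho(r+3)<\cdots.
\]
If all $Z_j$ had fewer than $n$ vertices, then \eqref{two} would give $F_k(n)\le\rho(n-1)F_r(n)<F_k(n)$. Hence some $Z_j$ is $V(T)$, and $T\cong C_n$.

Now let $k\ge6$ be even. We use the reduction to odd $k$ observed in~\cite[Section 5]{BLPP}. The carousel $C_k$ contains $F_{k-1}(k)=2$ copies of $C_{k-1}$. So every $n$-vertex tournament $T$ satisfies
\[
2I(C_k,T)\le(n-k+1)\,I(C_{k-1},T)\le(n-k+1)\,F_{k-1}(n).
\]
For $T=C_n$ both inequalities are equalities, because by Claim~\ref{signed} each vertex outside a copy of $C_{k-1}$ extends it to a copy of $C_k$. By the odd case, the second inequality is strict for every other $T$. The values of $i(C_k)$ follow from~\eqref{prod}.
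\end{proof}

\section{Proof of Theorem~\ref{source}}

Let $H$ and $L$ be tournaments on $h$ and $m$ vertices, and let $H\Rightarrow L$ be their union with all remaining arcs directed from $H$ to $L$. Let $S$ be the matrix of $L$. For distinct vertices $x,y$ of $L$, put
\[
f_x=d_L^+(x)-d_L^-(x),\qquad N_{xy}=(SS^{\mathsf T})_{xy}+1.
\]
Sums over $N_{xy}$ run over ordered pairs of distinct vertices. Summing all entries of $SS^{\mathsf T}$ gives $\sum N_{xy}=\sum f_x^2$. The tournament $L$ is doubly regular exactly when all $N_{xy}$ vanish, and then all $f_x$ vanish too.

\begin{claim}\label{exact}
We have
\[
I(C_3^+,H\Rightarrow L)=I(C_3^+,H)+\frac{m(m^2-1)(8h+m-3)-R}{192},
\]
where $R=3\sum N_{xy}^2+\sum_x(24h-6-4f_x)f_x^2$.
\end{claim}

\begin{proof}
The copies of $C_3^+$ not contained in $H$ number $hI(C_3,L)+I(C_3^+,L)$, and the standard count of cyclic triangles is $I(C_3,L)=\frac{m^3-m}{24}-\frac18\sum f_x^2$.

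Let $C_3^-$ be the reverse of $C_3^+$. We count $C_3^+$ and $C_3^-$ together by determinants, as in~\cite{BBLZ}. A principal $4\times4$ minor of $S$ is $9$ on copies of $C_3^\pm$, and $1$ otherwise. By Newton's identities, these minors add up to $\frac18(\tr S^2)^2-\frac14\tr S^4$. Here $\tr S^2=-m(m-1)$ and $\tr S^4=m(m-1)^2+Q$, where
\[
Q=\sum(N_{xy}-1)^2=\sum N_{xy}^2-2\sum f_x^2+m(m-1).
\]
This gives
\[
I(C_3^+,L)+I(C_3^-,L)=\frac{m^2(m-1)(m-2)}{96}-\frac Q{32}.
\]
Counting the $4$-sets with a source and the $4$-sets with a sink gives
\[
I(C_3^+,L)-I(C_3^-,L)=\sum_x\left[\binom{d_L^+(x)}3-\binom{d_L^-(x)}3\right]=\frac1{24}\sum_xf_x^3 .
\]
The claim follows by adding these two equations and substituting for $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{source}]
Let $g(a)=\gamma a^4+a(1-a)^3+\frac18(1-a)^4$. By~\eqref{gamma}, $g\le\gamma$ on $[0,1]$, with $g(\alpha)=\gamma$ and $g'(\alpha)=0$. A direct evaluation gives $g''(\alpha)<-2$. The identity $4g(a)+(1-a)g'(a)=4\gamma a^3+(1-a)^3$ shows that
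\begin{equation}\label{crit}
(1-\alpha)^3=4\gamma(1-\alpha^3).
\end{equation}
Put $\Phi(n)=\gamma\bigl(\frac{n^4}{24}-\frac{n^3}{16}\bigr)$ and $D(n)=I(C_3^+,n)-\Phi(n)$. The first assertion of the theorem says that $D(n)=o(n^3)$.

Suppose that $n=h+m$, that $h=\alpha n+o(n)$, and that $H$ is extremal for $C_3^+$. By Claim~\ref{exact},
\begin{equation}\label{rec}
I(C_3^+,H\Rightarrow L)-\Phi(n)=D(h)-\frac{n^4}{24}\bigl(\gamma-g(h/n)\bigr)-\frac R{192}+o(n^3),
\end{equation}
since the cubic terms $\frac\gamma{16}(n^3-h^3)-\frac{m^3}{64}$ are $o(n^3)$ by~\eqref{crit}. Moreover $28\alpha-4>0.02$ and $f_x<m$, so for large $n$,
\begin{equation}\label{pen}
R\ge3\sum N_{xy}^2+\frac n{100}\sum f_x^2\ge0 .
\end{equation}
Applying \eqref{rec} to an extremal tournament $T_n$ gives $D(n)\le D(|H_n|)+o(n^3)$. As $|H_n|\le n/2$ for large $n$, iterating this inequality gives $D(n)\le o(n^3)$.

For the lower bound, take $h=\lfloor\alpha n\rfloor$, so that $\gamma-g(h/n)=O(n^{-2})$. By the prime number theorem for arithmetic progressions, there is a prime $q\equiv3\pmod4$ with $m\le q=m+o(m)$. The Paley tournament of order $q$ is doubly regular. Let $L$ be any $m$-vertex subtournament of it. Let $B$ be the block of the Paley matrix whose rows are indexed by $L$ and whose columns are indexed by the other $q-m$ vertices. Then $B$ has operator norm at most $\sqrt q$, and we have $f=-B\one$ and $N_{xy}=-(BB^{\mathsf T})_{xy}$. Hence
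\[
\sum f_x^2\le q(q-m)=o(n^2),\qquad\sum N_{xy}^2\le q^2(q-m)=o(n^3),
\]
and so $R=o(n^3)$. Now \eqref{rec} gives $D(n)\ge D(\lfloor\alpha n\rfloor)-o(n^3)$. Iterating once more, we conclude that $D(n)=o(n^3)$.

Return to \eqref{rec} for $T_n$, with $h=|H_n|$ and $L=T_n[L_n]$. Both subtracted terms are nonnegative, so both are $o(n^3)$. For the first, $g''(\alpha)<0$ gives $h=\alpha n+o(\sqrt n)$. For the second, \eqref{pen} gives $\sum N_{xy}^2=o(n^3)$ and $\sum f_x^2=o(n^2)$. The estimate for $d(x,y)$ follows, because
\[
4d(x,y)=\sum_{z\ne x,y}(1+S(x,z))(1+S(y,z))=m-3+f_x+f_y+N_{xy}.
\]
Finally, \eqref{pen} shows that $R=0$ if $L$ is doubly regular, and $R>0$ otherwise. By Claim~\ref{exact}, an extremal tournament must use a doubly regular $L$ if one of order $m$ exists.
\end{proof}

\section{Discussion}

The proof of Theorem~\ref{game} was guided by an analogy with convex polytopes. The number $F_k(n)$ is the number of facets of the cyclic polytope with $n$ vertices in dimension $n-k$. Counting through a partition into intervals is the device behind McMullen's upper bound theorem~\cite{McM}, and the constant $2^{1-k}$ appears in its continuous version by Wagner and Welzl~\cite{WW}. The substitution $y=2\sinh\theta$ also occurs in the bound of Sikora and Kuc~\cite{SK}. Their identity counts a different family of sets, which they note can be too large to give the sharp constant. What makes \eqref{poly} sharp is that every term on its left side has nonnegative coefficients.

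Positive sets need not be regular. For example, replacing one vertex of $C_3$ by a cyclic triangle gives a positive tournament, with weights $1,1,1,3,3$. Theorem~\ref{game} therefore bounds the combined density of this tournament and $C_5$ by $\frac1{16}+o(1)$. The two separate bounds of $\frac1{16}$ were obtained in~\cite{CPS} with flag algebras.

In a uniformly random tournament, a given set of odd size $k$ is positive with probability $2^{1-k}$; see~\cite{Bra}. So random tournaments are asymptotically extremal in Theorem~\ref{game}, and this is why uniqueness in Theorem~\ref{main} needs a separate argument. That argument uses exact equality, and we have not proved a stability version. For $k=5$ one is known~\cite{CPS}, and computations for $k\le8$ are reported in~\cite{BLPP}.

\begin{problem}
Let $k\ge5$. Must an $n$-vertex tournament in which $C_k$ has density $i(C_k)-o(1)$ differ from $C_n$ in only $o(n^2)$ arcs?
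\end{problem}

Theorem~\ref{source} does not determine $I(C_3^+,n)$ exactly. Claim~\ref{exact} ties the exact value to the existence of doubly regular tournaments, which is open in general.

\begin{problem}
Is $I(C_3^+,n)=i(C_3^+)\bigl(\frac{n^4}{24}-\frac{n^3}{16}\bigr)+O(n^2)$?
\end{problem}

\end{document}
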